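\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fix}{\mathrm{fix}}

\begin{document}

\title{Counting the flats of a quaternionic reflection group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Griffeth and Guevara for the Poincar\'e polynomial and the codimension generating function of a quaternionic reflection group. For the infinite family, both come from counting points in one finite set. For the seven exceptional groups of rank at least three, both come from linear equations that depend only on a few standard data from Cohen's classification. We do not enumerate flats in coordinates or determine their orbits.
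\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reflection groups} Let $V$ be a finite-dimensional right vector space over the quaternions $\HH$. A \emph{reflection} is a linear map of finite order whose fixed space is a hyperplane, and a \emph{quaternionic reflection group} is a finite group $W \subseteq \mathrm{GL}(V)$ generated by reflections. Real and complex reflection groups give examples by extension of scalars.

For further examples, take finite groups $\Delta \trianglelefteq \Gamma \leq \HH^\times$ with $\Gamma/\Delta$ abelian. We write $W_n(\Gamma,\Delta)$ for the group of $n$ by $n$ monomial matrices whose non-zero entries lie in $\Gamma$ and have product in $\Delta$. Cohen \cite{Coh} showed that in rank at least $3$ there are only seven other irreducible groups that are not complex. They are denoted $W(Q)$, $W(R)$, $W(S_1)$, $W(S_2)$, $W(S_3)$, $W(T)$ and $W(U)$.

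\subsection{The Poincar\'e and codimension polynomials} Let $\cM_W$ be the complement in $V$ of the reflecting hyperplanes. Its integral cohomology is free and lives in degrees divisible by $3$. We put
$$p_W(t)=\sum_d \mathrm{rk}\, H^{3d}(\cM_W,\ZZ)\, t^d \quad \text{and} \quad c_W(t)=\sum_{w \in W} t^{\mathrm{codim}_\HH \fix(w)}.$$
For a complex reflection group these are products of linear factors, by the work of Orlik-Solomon \cite{OrSo} and Shephard-Todd \cite{ShTo}. Griffeth and Guevara computed them for all the other irreducible groups. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[Griffeth-Guevara \cite{GrGu}] \label{main}
\leavevmode
\begin{itemize}
\item[(a)] If $W$ has rank $2$, with $N$ reflections and $N^*$ reflecting hyperplanes, then
$$p_W(t)=(1+t)(1+(N^*-1)t) \quad \text{and} \quad c_W(t)=1+Nt+(|W|-N-1)t^2.$$
\item[(b)] If $W=W_n(\Gamma,\Delta)$ with $n \geq 3$, $\Gamma$ non-abelian, $|\Gamma|=m$ and $|\Delta|=p$, then
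$$p_W(t)=\prod_{i=0}^{n-1}\bigl(1+(1+im)t\bigr), \qquad c_W(t)=\bigl(1+(np-1)t\bigr)\prod_{i=1}^{n-1}\bigl(1+(im-1)t\bigr).$$
\item[(c)] For the seven exceptional groups, $p_W$ and $c_W$ and their factorizations into irreducibles in $\ZZ[t]$ are those of Tables \ref{p table} and \ref{c table}.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\caption{The polynomials $p_W(t)$}\label{p table}
\centering
\begin{tabular}{ll}
\hline \hline
$W(Q)$ & $1+63t+987t^2+925t^3=(1+t)(1+25t)(1+37t)$ \\[0.5ex]
$W(R)$ & $1+315t+23667t^2+23353t^3=(1+t)(1+121t)(1+193t)$ \\[0.5ex]
$W(S_1)$ & $1+36t+438t^2+1924t^3+1521t^4$ \\
 & \quad $=(1+t)(1+9t)(1+13t)^2$ \\[0.5ex]
$W(S_2)$ & $1+72t+1722t^2+14176t^3+12525t^4$ \\
 & \quad $=(1+t)(1+25t)(1+46t+501t^2)$ \\[0.5ex]
$W(S_3)$ & $1+180t+10326t^2+195220t^3+185073t^4$ \\
 & \quad $=(1+t)(1+49t)(1+130t+3777t^2)$ \\[0.5ex]
$W(T)$ & $1+180t+10614t^2+207892t^3+197457t^4$ \\
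 & \quad $=(1+t)(1+61t)(1+118t+3237t^2)$ \\[0.5ex]
$W(U)$ & $1+165t+10010t^2+265210t^3+2657589t^4+2402225t^5$ \\
 & \quad $=(1+t)(1+25t)(1+37t)(1+49t)(1+53t)$ \\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The polynomials $c_W(t)$}\label{c table}
\centering
\begin{tabular}{ll}
\hline \hline
$W(Q)$ & $1+63t+1239t^2+10793t^3$ \quad (irreducible) \\[0.5ex]
$W(R)$ & $1+315t+27447t^2+1181837t^3$ \quad (irreducible) \\[0.5ex]
$W(S_1)$ & $1+36t+438t^2+2180t^3+4257t^4$ \\
 & \quad $=(1+11t)(1+25t+163t^2+387t^3)$ \\[0.5ex]
$W(S_2)$ & $1+72t+1722t^2+16496t^3+64653t^4$ \\
 & \quad $=(1+23t)(1+49t+595t^2+2811t^3)$ \\[0.5ex]
$W(S_3)$ & $1+180t+10974t^2+272420t^3+3034185t^4$ \\
 & \quad $=(1+71t)(1+109t+3235t^2+42735t^3)$ \\[0.5ex]
$W(T)$ & $1+180t+10614t^2+244628t^3+2336577t^4$ \\
 & \quad $=(1+59t)(1+121t+3475t^2+39603t^3)$ \\[0.5ex]
$W(U)$ & $1+165t+10010t^2+279290t^3+3658149t^4+23423905t^5$ \\
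 & \quad (irreducible) \\
\hline
\end{tabular}
\end{table}

\subsection{The method} Both polynomials are sums over \emph{flats}, the subspaces spanned by root lines. The proof of (c) in \cite{GrGu} takes the seven groups one at a time, and finds the flats and their orbits by calculating with explicit quaternionic vectors. We instead sort the flats according to whether the corresponding parabolic subgroup contains $-1$. The proper flats for which it does are orthogonal to a root, so their types can be read from the stabilizer of one root. The others, in the dimensions we need, are built from the groups $G(m,m,d)$ and $A_4$. So few types remain that elementary counting identities determine how often each occurs, and the same equations serve for all the groups.

For (b), one count of points and orbits replaces the fibration and the analysis of cycle products in \cite{GrGu}. Like the original proof, ours uses the classification and the theorem of Bellamy-Schmitt-Thiel \cite{BST} that parabolic subgroups are reflection groups. The factorizations in (c) are still verified rather than explained.

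\subsection{Earlier work} We take from \cite{GrGu} the invariants $\mu$ and $e$ of a flat and the double count in Lemma \ref{counting}(a). Our last step, for the $4$-flats of $U$, is close to theirs. The maximal parabolic subgroups of the exceptional groups were listed by computer in \cite{BST}, and R\"ohrle-Schmitt \cite{RoSc} describe all parabolic subgroups together with their normalizers. We use neither list.

Giordani-R\"ohrle-Schmitt \cite{GRS} identify the intersection lattices of the infinite family with Dowling lattices \cite{Dow}. Our point count for these is Zaslavsky's coloring of gain graphs \cite{Zas}, and the orbit count is modeled on Haiman's for Weyl groups \cite{Hai}. Lemma \ref{trace} is the familiar identity behind the Coxeter number $2N/n$. It is applied to flats in \cite{ChDo}, and identities of this kind are applied to quaternionic line systems in \cite{Hog}. For Coxeter groups, parabolic subgroups containing $-1$ appear in Richardson's classification of involutions \cite{Ric}.

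\section{Preliminaries: flats, cohomology, and the classification}

\subsection{Line systems and flats} Fix a $W$-invariant positive definite Hermitian form on $V$, and let $n=\dim V$. The \emph{root lines} are the orthogonal complements of the reflecting hyperplanes, and $L$ denotes the set of them. A \emph{$d$-flat} is a $d$-dimensional subspace spanned by root lines, and a \emph{plane} will mean a $2$-flat. Taking orthogonal complements identifies the lattice of flats with the intersection lattice of the arrangement.

For a flat $X$, let $N_X$ be the number of root lines in $X$, and let $W_X$ be the pointwise stabilizer of $X^\perp$, acting on $X$. We use the following analog of Steinberg's theorem.

\begin{theorem}[{\cite[Theorem 1.1 and Remark 1.2]{BST}}] \label{steinberg}
The pointwise stabilizer in $W$ of any subset of $V$ is generated by the reflections it contains.
\end{theorem}

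Thus $W_X$ is a reflection group whose flats are the flats of $W$ inside $X$. We call this reflection group the \emph{type} of $X$, and say that $X$ is irreducible if $W_X$ is. The theorem also shows that $\fix(w)^\perp$ is a flat for every $w \in W$, since $w$ is a product of reflections whose root lines lie in it.

\subsection{The invariants $\mu$ and $e$} Write the M\"obius function of the interval $[0,X]$ as $(-1)^{\dim X}\mu(X)$. Let $e(X)$ be the number of $w \in W$ with $\fix(w)=X^\perp$. Both numbers depend only on the type of $X$ and are multiplicative on products. We have
\begin{equation} \label{sums}
p_W(t)=\sum_X \mu(X) t^{\dim X} \quad \text{and} \quad c_W(t)=\sum_X e(X) t^{\dim X}.
\end{equation}
The second formula is immediate. The first is standard; we recall the argument, as in \cite{GRS}. The Goresky-MacPherson formula \cite[Part III, Theorem A]{GoMa} gives
$$\widetilde{H}^i(\cM_W,\ZZ) \cong \bigoplus_{X \neq 0} \widetilde{H}_{4 \dim X-2-i}\bigl((0,X),\ZZ\bigr).$$
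By Folkman's theorem \cite{Fol}, the reduced homology of the open interval $(0,X)$ is free of rank $\mu(X)$ and lies in degree $\dim X-2$. So $X$ contributes only for $i=3\dim X$.

For non-trivial $W$, the coefficients of $t$ in $p_W$ and $c_W$ are $N^*$ and $N$, and
\begin{equation} \label{top}
p_W(-1)=0 \quad \text{and} \quad c_W(1)=|W|.
\end{equation}
These equations determine the top coefficients from the others. In particular they prove Theorem \ref{main}(a).

\subsection{The classification} \label{classification} We use the following facts from \cite[Theorems 2.9, 3.6, 4.2 and Tables II, III]{Coh} and \cite{ShTo}. The corrections to \cite{Coh} in \cite{Tay,Wal} concern rank two, where we do not use the classification.

An irreducible group of rank $n \geq 3$ is a group $W_n(\Gamma,\Delta)$ (possibly with $\Gamma$ cyclic), the symmetric group of type $A_n$, one of the Shephard-Todd groups $G_{23},\dots,G_{37}$, or one of the seven groups in Table \ref{data}. In each of these seven, all $N$ reflections have order $2$, and $W$ is transitive on $L$. The root lines are spanned by vectors with coordinates in $\HH_F=F+Fi+Fj+Fk$, and the stabilizer of a root has type $K$. That is, for each $\ell \in L$ the hyperplane $\ell^\perp$ is a flat of type $K$. In the table, $Q_8$ is the quaternion group.

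\begin{table}[ht]
\caption{The data used for the exceptional groups}\label{data}
\centering
\begin{tabular}{lcrrclr}
\hline \hline
 & $n$ & $N$ & $|W|$ & $F$ & $K$ & $N_K$ \\
\hline
$Q$ & $3$ & $63$ & $12096$ & $\QQ(\sqrt5)$ & $G(4,2,2)$ & $6$ \\
$R$ & $3$ & $315$ & $1209600$ & $\QQ(\sqrt5)$ & $W_2(Q_8,\pm1)$ & $10$ \\
$S_1$ & $4$ & $36$ & $6912$ & $\QQ$ & $A_1^3$ & $3$ \\
$S_2$ & $4$ & $72$ & $82944$ & $\QQ$ & $B_3$ & $9$ \\
$S_3$ & $4$ & $180$ & $3317760$ & $\QQ$ & $W_3(Q_8,\pm1)$ & $27$ \\
$T$ & $4$ & $180$ & $2592000$ & $\QQ(\sqrt5)$ & $H_3$ & $15$ \\
$U$ & $5$ & $165$ & $27371520$ & $\QQ$ & $S_1$ & $36$ \\
\hline
\end{tabular}
\end{table}

Transitivity can also be checked from the table. The stabilizer of $\ell$ acts on $\ell$, with kernel $K$, through a finite subgroup of $\HH_F^\times$. The order of such a subgroup divides $24$ if $F=\QQ$ and $120$ otherwise. In each row $|W|/|K|$ is $N$ times its greatest common divisor with this bound, so the orbit of $\ell$ is all of $L$.

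Each $K$ has $n-1$ mutually orthogonal root lines (for $K=S_1$, use the third row). Multiplying their reflections by the reflection in $\ell$ shows that \emph{all seven groups contain $-1$}.

\section{The groups $W_n(\Gamma,\Delta)$}

\subsection{Counting points and orbits} The group $W_n(\Gamma,\Delta)$ has order $n!\,m^{n-1}p$, where $m=|\Gamma|$ and $p=|\Delta|$. Its reflecting hyperplanes are $x_i=\gamma x_j$ for $i \neq j$ and $\gamma \in \Gamma$, together with $x_i=0$ if $\Delta \neq 1$. A non-abelian $\Gamma$ forces $\Delta \neq 1$, so the next result contains Theorem \ref{main}(b).

\begin{proposition} \label{family}
Let $W=W_n(\Gamma,\Delta)$ with $n \geq 2$. Put $b=1+(n-1)m$ if $\Delta \neq 1$, and $b=(n-1)(m-1)$ if $\Delta=1$. Then
$$p_W(t)=(1+bt)\prod_{i=0}^{n-2}\bigl(1+(1+im)t\bigr), \qquad c_W(t)=\bigl(1+(np-1)t\bigr)\prod_{i=1}^{n-1}\bigl(1+(im-1)t\bigr).$$
\end{proposition}
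\begin{proof}
For $k \geq n$, let $\Omega=\{\gamma a \mid \gamma \in \Gamma,\ a=0,1,\dots,k\} \subseteq \HH$. This set has $q=1+km$ elements. On a $d$-dimensional subspace defined by equations of the forms $x_i=\gamma x_j$ and $x_i=0$, some $d$ coordinates are free, and each of the others is zero or a $\Gamma$-multiple of a free one. Such a subspace therefore meets $\Omega^n$ in $q^d$ points. This applies to intersections of reflecting hyperplanes and to fixed spaces of elements of $W$.

By M\"obius inversion, $\Omega^n \cap \cM_W$ has $q^n p_W(-1/q)$ points. We can also count these directly. There are $\prod_{i=0}^{n-1}(q-1-im)$ points whose coordinates are non-zero and lie in distinct $\Gamma$-orbits. If $\Delta=1$, there are $n\prod_{i=0}^{n-2}(q-1-im)$ more, with exactly one zero coordinate. In both cases the total is $(q-b)\prod_{i=0}^{n-2}(q-1-im)$.

By Burnside's lemma, $q^n c_W(1/q)$ is $|W|$ times the number of $W$-orbits on $\Omega^n$. Now $W$ is normal in $W_n(\Gamma,\Gamma)$ with quotient $\Gamma/\Delta$, and each orbit of the larger group has a unique representative with integer coordinates $0 \leq a_1 \leq \dots \leq a_n \leq k$. If $a_1=0$, its stabilizer maps onto $\Gamma/\Delta$, so the orbit is a single $W$-orbit. If $a_1>0$, its stabilizer consists of permutation matrices, so the orbit splits into $m/p$ orbits of $W$. Hence
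\begin{align*}
q^n c_W(1/q)&=n!\,m^{n-1}p\left[\binom{k+n-1}{n-1}+\frac{m}{p}\binom{k+n-1}{n}\right] \\
&=(q-1+np)\prod_{i=1}^{n-1}(q-1+im).
\end{align*}
Both identities hold for infinitely many $q$, which proves the proposition.
\end{proof}

\subsection{Small examples} \label{examples} For $\Gamma$ cyclic of order $m$, we use the usual name $G(m,m/p,n)$ for $W_n(\Gamma,\Delta)$. We write $I_m=G(m,m,2)$ for the dihedral type. Thus $I_2=A_1^2$, $I_3=A_2$, $G(2,2,3)=A_3$ and $G(2,1,3)=B_3$. The proposition gives the following values, except for $H_3$, where both invariants are the product $1 \cdot 5 \cdot 9$ of the exponents.
$$\begin{array}{l|ccc}
X & N_X & \mu & e \\ \hline
I_m & m & m-1 & m-1 \\
G(4,2,2) & 6 & 5 & 9 \\
W_2(Q_8,\pm1) & 10 & 9 & 21 \\
G(m,m,3) & 3m & 2m^2-2 & 2(m-1)(2m-1) \\
B_3 & 9 & 15 & 15 \\
W_3(Q_8,\pm1) & 27 & 153 & 525 \\
H_3 & 15 & 45 & 45 \\
A_4 & 10 & 24 & 24 \\
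G(3,3,4) & 18 & 168 & 240
\end{array}$$

We also need the planes in the $3$-dimensional types. For $W_3(\Gamma,\Delta)$ with $m \geq 2$, the equations of the hyperplanes show that they are:
\begin{itemize}
\item the three coordinate planes, of type $W_2(\Gamma,\Delta)$;
\item $m^2$ further planes of type $I_3$;
\item if $\Delta \neq 1$, another $3m$ planes of type $I_2$.
\end{itemize}
The planes of $H_3$ correspond to the rotation axes of the icosahedron, so there are $15$, $10$ and $6$ of types $I_2$, $I_3$ and $I_5$.

\section{Line systems with reflections of order two}

\subsection{A trace identity} From now on every reflection in $W$ has order $2$. Thus $|L|=N$, and we write $r_\ell$ for the reflection with root line $\ell$. For lines spanned by unit vectors $v$ and $v'$, put $\cos(\ell,\ell')=|(v,v')|$.

\begin{lemma} \label{trace}
Suppose that $W$ is irreducible, or that $W$ has rank $n=2$. Then $\sum_{\ell' \in L} \cos^2(\ell,\ell')=N/n$ for every $\ell \in L$.
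\end{lemma}
\begin{proof}
The sum $P$ of the orthogonal projections onto the root lines is self-adjoint and commutes with $W$. If $W$ is irreducible, $P$ is therefore a real scalar. The same holds if $W$ is reducible of rank two, since $L$ is then a pair of orthogonal lines. Taking real traces shows that the scalar is $N/n$. The sum in the statement is $(v,Pv)$ for a unit vector $v \in \ell$.
\end{proof}

\begin{corollary} \label{planes}
Let $W$ be irreducible, fix $\ell \in L$, and let $a_k$ be the number of planes through $\ell$ containing exactly $k$ root lines. Then
$$\sum_k (k-1)a_k=N-1 \quad \text{and} \quad \sum_k (k-2)a_k=2N/n-2.$$
\end{corollary}
\begin{proof}
These planes partition $L \setminus \{\ell\}$. By Lemma \ref{trace}, a plane with $k$ root lines contributes $k/2-1$ to the sum $\sum_{\ell' \neq \ell} \cos^2(\ell,\ell')=N/n-1$.
\end{proof}

\subsection{Involutive flats} For a subspace $X$, let $\sigma_X$ act by $-1$ on $X$ and by $1$ on $X^\perp$. We call a flat $X$ \emph{involutive} if $\sigma_X \in W$, or equivalently if $W_X$ contains $-1$. A product is involutive exactly when each of its factors is.

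If $X$ is a plane through $\ell \in L$, then $\sigma_X r_\ell$ is the reflection in the line $X \cap \ell^\perp$. So $X$ is involutive if and only if it contains a root line orthogonal to $\ell$. In that case its root lines fall into orthogonal pairs, and $N_X$ is even.

\begin{lemma} \label{noninvolutive}
An irreducible flat $X$ of dimension $2$, $3$ or $4$ that is not involutive has type $I_m$ with $m$ odd, $G(m,m,3)$, $G(m,m,4)$ with $m$ odd, or $A_4$.
\end{lemma}
\begin{proof}
Let $\dim X=2$, and choose an orthonormal basis $e_1,e_2$ of $X$ with $e_1$ on a root line $\ell$. Since $e_2\HH$ is not a root line, each of the other root lines in $X$ is spanned by $e_1+e_2 h$ for a unique $h \in \HH^\times$. Divide these lines into $s$ classes according to the real line $\RR h$.

A class together with $\ell$ consists of the root lines that meet the real subspace $e_1\RR+e_2h\RR$ non-trivially. The Hermitian form is real on this subspace, so these are the root lines of a dihedral subgroup, say of type $I_{m_i}$. Counting lines, and then applying Lemma \ref{trace} to $W_X$ and to the dihedral subgroups, gives
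$$\sum_{i=1}^s (m_i-1)=N_X-1 \quad \text{and} \quad \sum_{i=1}^s (m_i-2)=N_X-2.$$
Hence $s=1$, and $X$ has type $I_m$. As $W_X$ does not contain $-1$, the integer $m$ is odd.

In dimensions $d=3,4$ we use \ref{classification}. The exceptional quaternionic groups contain $-1$. So do $G_{23},\dots,G_{32}$, apart from $G_{25}$, whose reflections have order $3$. Since $A_3=G(2,2,3)$, this leaves $A_4$ and $W_d(\Gamma,\Delta)$. In the latter, $\mathrm{diag}(\delta,1,\dots,1)$ is a reflection for $1 \neq \delta \in \Delta$, so $\Delta \subseteq \{\pm1\}$. Equality would put $-1$ in the group. Thus $\Delta=1$, so $\Gamma$ is abelian and hence cyclic, and the type is $G(m,m,d)$. This contains $-1$ when $m$ and $d$ are both even.
\end{proof}

\subsection{Three counting rules} Let $f(X)$ be the number of flats of $W$ of type $X$, and let $[Y:X]$ be the number of flats of type $X$ in a flat of type $Y$.

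\begin{lemma} \label{counting}
Let $W$ be one of the groups in Table \ref{data}.
\begin{itemize}
\item[(a)] For every type $X$,
$$\sum_Y (N_Y-N_X)\,[Y:X]\,f(Y)=(N-N_X)f(X),$$
where $Y$ runs over the types of dimension $\dim X+1$.
\item[(b)] The map $X \mapsto X^\perp$ permutes the involutive flats. Hence every proper involutive flat lies in a flat $\ell^\perp$ of type $K$, and the involutive $(n-1)$-flats are precisely the $N$ flats $\ell^\perp$ with $\ell \in L$.
\item[(c)] If $X$ is an irreducible type of dimension $2$ or $3$ that is not involutive, then $f(A_1 \times X)=N\,[K:X]$.
\end{itemize}
\end{lemma}
\begin{proof}
Both sides of (a) count pairs consisting of a flat of type $X$ and a root line outside it. The left side sorts these pairs by their span.

For (b), if $\sigma_X \in W$ then $\sigma_{X^\perp}=-\sigma_X \in W$. The orthogonal complement of the fixed space of this element is $X^\perp$, which is therefore an involutive flat. If $X \neq V$, then $X^\perp$ contains a root line.

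For (c), there are $N[K:X]$ pairs $(\ell,X')$ with $\ell \in L$ and $X' \subseteq \ell^\perp$ a flat of type $X$. The flat $Y=\ell+X'$ is not involutive, because $\sigma_Y=r_\ell \sigma_{X'}$. In $G(m,m,3)$, in $G(m,m,4)$ with $m$ odd, and in $A_4$, the root lines orthogonal to a given one span a subspace of codimension at least $2$. Since $X'$ has codimension $1$ in $Y$, Lemma \ref{noninvolutive} shows that $Y$ is reducible. As $X'$ is irreducible, the components of $Y$ are $\ell$ and $X'$. Conversely, each flat of type $A_1 \times X$ comes from exactly one pair.
\end{proof}

\section{The exceptional groups}

Let $W$ be one of the groups in Table \ref{data}. By \eqref{sums} and \eqref{top}, it suffices to count the flats of each type in dimensions $2,\dots,n-1$. The results for $S_1$ are used as input for $U$.

\subsection{The $2$-flats} By Lemma \ref{noninvolutive}, a plane that is not involutive has type $I_k$ with $k$ odd. It contains two root lines at angle $\pi/k$, so $\cos^2(\pi/k) \in F$. Thus $k=3$, or $k=5$ and $F \neq \QQ$.

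By Lemma \ref{counting}(b), the type of an involutive plane occurs in $K$. By \ref{examples} it is $I_2$, $I_4$, $G(4,2,2)$ or $W_2(Q_8,\pm1)$. So the type of a plane is determined by its number $k$ of root lines, and for each group at most three values of $k$ are possible. They are listed in Table \ref{two}.

The involutive planes through $\ell$ correspond to the root lines in $\ell^\perp$, so $\sum_{k \text{ even}} a_k=N_K$. Subtracting this and the second equation of Corollary \ref{planes} from the first, we obtain the system
$$\sum_{k \text{ even}} a_k=N_K, \qquad a_3+a_5=N+1-\frac{2N}{n}-N_K, \qquad \sum_k (k-2)a_k=\frac{2N}{n}-2.$$
In each case it has the unique solution shown in Table \ref{two}. By transitivity, the total number of planes with $k$ root lines is $f_k=Na_k/k$. The last two columns are the coefficients of $t^2$ in $p_W$ and $c_W$.

\begin{table}[ht]
\caption{The $2$-flats}\label{two}
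\centering
\begin{tabular}{llllrr}
\hline \hline
 & $k$ & $a_k$ & $f_k$ & $\sum \mu$ & $\sum e$ \\
\hline
$Q$ & $3,\ 5,\ 6$ & $16,\ 0,\ 6$ & $336,\ 0,\ 63$ & $987$ & $1239$ \\
$R$ & $3,\ 5,\ 10$ & $80,\ 16,\ 10$ & $8400,\ 1008,\ 315$ & $23667$ & $27447$ \\
$S_1$ & $2,\ 3$ & $3,\ 16$ & $54,\ 192$ & $438$ & $438$ \\
$S_2$ & $2,\ 3,\ 4$ & $6,\ 28,\ 3$ & $216,\ 672,\ 54$ & $1722$ & $1722$ \\
$S_3$ & $2,\ 3,\ 10$ & $24,\ 64,\ 3$ & $2160,\ 3840,\ 54$ & $10326$ & $10974$ \\
$T$ & $2,\ 3,\ 5$ & $15,\ 70,\ 6$ & $1350,\ 4200,\ 216$ & $10614$ & $10614$ \\
$U$ & $2,\ 3$ & $36,\ 64$ & $2970,\ 3520$ & $10010$ & $10010$ \\
\hline
\end{tabular}
\end{table}

\subsection{The $3$-flats} Let $n \geq 4$. By Lemma \ref{counting}(b), the involutive $3$-flats all have the same type $Z$. We write $z$ for their number. If $n=4$, then $Z=K$ and $z=N$. For $U$ they are involutive $3$-flats of a copy of $S_1$, so $Z=A_1^3$. They are also the orthogonal complements of the involutive planes, so $z=f_2=2970$.

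A reducible $3$-flat that is not involutive has type $A_1 \times I_m$ with $m=3$ or $5$. By Lemma \ref{counting}(c), there are $y_m=N[K:I_m]$ of these. Every remaining $3$-flat has type $G(m,m,3)$, by Lemma \ref{noninvolutive}. It contains a plane of type $I_m$, so $2 \leq m \leq 5$. Let $g_m$ be the number of such flats.

We apply Lemma \ref{counting}(a) with $X=I_m$, and collect the terms for $V$ and $Z$ in the known quantity
$$\rho_m=(N-m)f_m-(N_Z-m)\,[Z:I_m]\,z.$$
A flat of type $A_1 \times I_m$ with $m$ odd contains one $I_m$, which misses one of its root lines, and $m$ planes $I_2$, each missing $m-1$. A flat of type $G(m,m,3)$ contains three planes $I_m$, each missing $2m$ root lines, and $m^2$ further planes $I_3$, each missing $3m-3$. Hence
\begin{align*}
\rho_2&=6y_3+20y_5+12g_2, & \rho_4&=24g_4, \\
\rho_3&=y_3+12g_2+72g_3+144g_4+300g_5, & \rho_5&=y_5+30g_5.
\end{align*}
These equations give $g_2$, $g_4$, $g_5$ and then $g_3$. For example, for $T$ we have
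$$\rho_5=175 \cdot 216-10 \cdot 6 \cdot 180=27000 \quad \text{and} \quad g_5=(27000-1080)/30=864.$$
The results are in Table \ref{three}, whose last two rows are the coefficients of $t^3$.

\begin{table}[ht]
\caption{The $3$-flats}\label{three}
\centering
\begin{tabular}{lcrrrrr}
\hline \hline
 & $(\mu,e)$ & $S_1$ & $S_2$ & $S_3$ & $T$ & $U$ \\
\hline
$\rho_2$ & & $1728$ & $12096$ & $276480$ & $205200$ & $475200$ \\
$\rho_3$ & & $6336$ & $44640$ & $403200$ & $721800$ & $570240$ \\
$\rho_4$ & & $0$ & $2592$ & $0$ & $0$ & $0$ \\
$\rho_5$ & & $0$ & $0$ & $0$ & $27000$ & $0$ \\
\hline
$z$ & see \ref{examples} & $36$ & $72$ & $180$ & $180$ & $2970$ \\
$y_3$ & $(2,2)$ & $0$ & $288$ & $11520$ & $1800$ & $31680$ \\
$y_5$ & $(4,4)$ & $0$ & $0$ & $0$ & $1080$ & $0$ \\
$g_2$ & $(6,6)$ & $144$ & $864$ & $17280$ & $14400$ & $23760$ \\
$g_3$ & $(16,20)$ & $64$ & $256$ & $2560$ & $4000$ & $3520$ \\
$g_4$ & $(30,42)$ & $0$ & $108$ & $0$ & $0$ & $0$ \\
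$g_5$ & $(48,72)$ & $0$ & $0$ & $0$ & $864$ & $0$ \\
\hline
$\sum \mu$ & & $1924$ & $14176$ & $195220$ & $207892$ & $265210$ \\
$\sum e$ & & $2180$ & $16496$ & $272420$ & $244628$ & $279290$ \\
\hline
\end{tabular}
\end{table}

Together with \eqref{top}, this determines $p_W$ and $c_W$ for $n \leq 4$. In particular
$$\mu(S_1)=1924-438+36-1=1521, \qquad e(S_1)=6912-2180-438-36-1=4257.$$

\subsection{The $4$-flats of $U$} The involutive $4$-flats are the $165$ flats $\ell^\perp$, of type $S_1$. Consider any other $4$-flat. If it has a factor $A_1$, the complementary factor is a $3$-flat of a copy of $S_1$ that is not involutive. By Table \ref{three} that factor is $G(3,3,3)$ or $A_3$, and Lemma \ref{counting}(c) gives the number of flats of each kind. Otherwise, since the only irreducible planes of $U$ have type $A_2$, Lemma \ref{noninvolutive} leaves the types $G(3,3,4)$, $A_4$ and $A_2 \times A_2$.

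\begin{table}[ht]
\caption{The $4$-flats of $U$}\label{four}
\centering
\begin{tabular}{lccccc}
\hline \hline
$Y$ & $N_Y$ & $[Y:G(3,3,3)]$ & $[Y:A_3]$ & $[Y:A_1 \times A_2]$ & $f(Y)$ \\
\hline
$S_1$ & $36$ & $64$ & $144$ & $0$ & $165$ \\
$A_1 \times G(3,3,3)$ & $10$ & $1$ & $0$ & $12$ & $10560$ \\
$A_1 \times A_3$ & $7$ & $0$ & $1$ & $4$ & $23760$ \\
$G(3,3,4)$ & $18$ & $4$ & $27$ & $18$ & $u_1$ \\
$A_4$ & $10$ & $0$ & $5$ & $10$ & $u_2$ \\
$A_2 \times A_2$ & $6$ & $0$ & $0$ & $6$ & $u_3$ \\
\hline
\end{tabular}
\end{table}

Table \ref{four} records the relevant $3$-flats in each type. Those of $A_4$ correspond to the partitions of a five-element set into two blocks. Those of $G(3,3,4)$ are the orthogonal complements of the vectors with one, four or two non-zero coordinates, all cube roots of unity. Lemma \ref{counting}(a) for $X=G(3,3,3)$, $A_3$ and $A_1 \times A_2$ now reads
\begin{align*}
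156 \cdot 3520&=1728 \cdot 165+10560+36u_1, \\
159 \cdot 23760&=4320 \cdot 165+23760+324u_1+20u_2, \\
161 \cdot 31680&=72 \cdot 10560+12 \cdot 23760+252u_1+60u_2+12u_3.
\end{align*}
Thus $u_1=7040$, $u_2=38016$ and $u_3=0$. The coefficients of $t^4$ are
\begin{align*}
\textstyle\sum \mu&=1521 \cdot 165+16 \cdot 10560+6 \cdot 23760+168 \cdot 7040+24 \cdot 38016=2657589, \\
\textstyle\sum e&=4257 \cdot 165+20 \cdot 10560+6 \cdot 23760+240 \cdot 7040+24 \cdot 38016=3658149,
\end{align*}
and \eqref{top} gives the coefficients of $t^5$.

\subsection{The factorizations} We have now obtained all the polynomials in Tables \ref{p table} and \ref{c table}, and the factorizations are checked by multiplying out. The three quadratic factors have discriminants $112$, $1792$ and $976$, none of which is a square.

For the non-linear factor of $c_W$, reverse the coefficients to obtain a monic polynomial. For $Q$, $R$, $S_1$, $S_2$, $S_3$ and $T$ this is a cubic with no root modulo $5$, $11$, $5$, $7$, $13$ and $11$, respectively. For $U$ it reduces modulo $13$ to $x^5-4x^4-2x^2+x-2$, which has no linear or quadratic factor. All these factors are therefore irreducible, and the proof of Theorem \ref{main} is complete. \qed

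\end{document}
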